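\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mathpazo}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\overset{\mathsf{def}}{=}}
\newcommand{\bubleq}{\leq_{\mathsf{bub}}}
\newcommand{\bubless}{<_{\mathsf{bub}}}
\newcommand{\invset}{\mathsf{Inv}}
\newcommand{\Mut}{\mathsf{Mut}}
\newcommand{\Bub}{\textbf{\textsf{Bub}}}
\newcommand{\Weak}{\textbf{\textsf{Weak}}}
\newcommand{\Tam}{\textbf{\textsf{Tam}}}
\newcommand{\Dcal}{\mathcal{D}}
\def\gbf{\mathbf{g}}\def\hbf{\mathbf{h}}\def\ubf{\mathbf{u}}\def\vbf{\mathbf{v}}
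\def\wbf{\mathbf{w}}\def\xbf{\mathbf{x}}\def\ybf{\mathbf{y}}\def\zbf{\mathbf{z}}

\title{Bubble Lattices and the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~McConville and H.~M\"uhle ordered the shuffles of two words by insertions, deletions and transpositions, and obtained an extremal lattice that is constructable by interval doublings. We study this order for an arbitrary pair of permutations with arbitrary disjoint sets of deletable and insertable letters. We determine exactly when it is a lattice and when this lattice is extremal. Whenever it is a lattice, it embeds into the weak order of a symmetric group, which is stronger than being constructable by interval doublings. The original bubble lattices even embed into Tamari lattices, and we find the smallest possible ones. Finally, we treat shuffles of any number of words, with repeated letters allowed.
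\end{abstract}

\maketitle

\section{Introduction}

In C.~Greene's model of mutation~\cite{greene}, a word $\xbf=x_1\cdots x_m$ turns into a word $\ybf=y_1\cdots y_n$ by losing its own letters and acquiring those of $\ybf$. T.~McConville and H.~M\"uhle added a third move, which replaces a factor $x_sy_t$ by $y_tx_s$. The main theorem of \cite{bubbleI} says that the resulting poset $\Bub(m,n)$ is a lattice which is extremal, semidistributive and constructable by interval doublings. The case $n=1$ gives the Hochschild lattices~\cite[Section~4.4]{bubbleI}. Simplicial complexes attached to $\Bub(m,n)$ were studied in \cite{bubbleII}, and A.~Segovia proved that its order dimension is $m+n$~\cite{segovia}.

Greene's own order was extended to multisets and to several words by P.~Hersh~\cite{hersh}. Transpositions alone, applied to several words, yield the multinomial lattices~\cite{bennett}, which are intervals of the weak order. In this article we combine all three moves over an arbitrary interval of the weak order.

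A \defn{scheme} $\Dcal=(\sigma,\tau,X,Y)$ consists of two permutations $\sigma,\tau$ of a finite alphabet $A$, written as words, and two disjoint sets $X,Y\subseteq A$. The letters in $X\cup Y$ are \defn{mutable}, and those in $Z\defs A\setminus(X\cup Y)$ are \defn{permanent}. We write $a<b$ if $a$ precedes $b$ in $\sigma$. In that case we write $a\prec b$ if $a$ also precedes $b$ in $\tau$, and $a\lhd b$ otherwise. A \defn{shuffle word} is a repetition-free word over $A$ that contains $Z$ and in which $a$ precedes $b$ whenever both occur and $a\prec b$. The \defn{bubble order} $\bubleq$ is generated by the following moves between shuffle words:
\begin{itemize}
\item deleting a letter of $X$ or inserting a letter of $Y$ (an \defn{indel});
\item replacing a factor $ab$ with $a\lhd b$ by $ba$ (a \defn{transposition}).
\end{itemize}
We denote the resulting poset by $\Bub(\Dcal)$. If $\sigma=\xbf\ybf$, $\tau=\ybf\xbf$, and $X$, $Y$ are the sets of letters of $\xbf$, $\ybf$, then it is $\Bub(m,n)$. We call $\Dcal$ \defn{tame} if the following hold for all $x\in X$, $y\in Y$ and $a,b,c\in A$:
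\begin{itemize}
\item[(T1)] if $a\lhd c\lhd b$, then $c\in Z$;
\item[(T2)] if $x\prec y$, $x\lhd c$ and $y\lhd c$, then $x\prec z\prec y$ for some $z\in Z$;
\item[(T3)] if $y\prec x$, $c\lhd x$ and $c\lhd y$, then $y\prec z\prec x$ for some $z\in Z$.
\end{itemize}
Sections~\ref{sec:order} and \ref{sec:lattice} establish the following classification.

\begin{theorem}\label{thm:main}
For every scheme $\Dcal$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Dcal$ is tame.
\item[\rm(ii)] $\Bub(\Dcal)$ is isomorphic to a sublattice of the weak order of a symmetric group.
\item[\rm(iii)] $\Bub(\Dcal)$ is a lattice constructable by interval doublings.
\item[\rm(iv)] $\Bub(\Dcal)$ is a semidistributive lattice.
\item[\rm(v)] $\Bub(\Dcal)$ is a lattice.
\end{enumerate}
If they hold, then $\Bub(\Dcal)$ is extremal if and only if there are no letters $a\lhd c\lhd b$.
\end{theorem}

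For the scheme of $\Bub(m,n)$ all these conditions on letters hold vacuously, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{bubbleI}. Its conclusion is stronger even in this case: L.~Santocanale and F.~Wehrung showed that some lattices constructable by interval doublings embed into no weak order of a symmetric group~\cite{santocanale}. They also showed that the weak order on four letters embeds into no Tamari lattice, so the next result is a further strengthening. We write $\Weak(N)$ for the weak order on $N$ letters and $\Tam(N)$ for the Tamari lattice with $\frac{1}{N+1}\binom{2N}{N}$ elements.

\begin{theorem}\label{thm:tamari}
Let $m,n\geq0$ and $N\geq1$. Then $\Bub(m,n)$ is isomorphic to a sublattice of $\Tam(N)$ if and only if $N\geq m+n+1$. The same holds with $\Weak(N)$ in place of $\Tam(N)$.
\end{theorem}

In Section~\ref{sec:several} we consider shuffles of $k$ arbitrary words. Their bubble order is a lattice precisely when no word other than the first and the last is mutable, and equal letters of a mutable word are consecutive (Theorem~\ref{thm:words}). For repetition-free words we also show how to let all of them mutate: it suffices to restrict the inner words to right indels that spare their last letters (Theorem~\ref{thm:right}).

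Instead of the edge labeling of \cite{bubbleI}, our proofs use maps that complete a shuffle word to a permutation by parking the missing letters at its two ends.

\section{Preliminaries}

\subsection{Lattices}

All lattices are finite, and an \defn{embedding} is an injective map preserving joins and meets. A lattice is \defn{semidistributive} if $p\vee q=p\vee r$ implies $p\vee q=p\vee(q\wedge r)$, and dually. It is \defn{constructable by interval doublings} if it arises from the one-element lattice by repeatedly doubling an interval in the sense of A.~Day~\cite{day}.

\begin{theorem}[{\cite{day}, \cite[Chapter~II]{freese}}]\label{thm:day}
A lattice constructable by interval doublings is semidistributive, and all its sublattices are constructable by interval doublings.
\end{theorem}

The length of a lattice is at most the number of its join-irreducible elements, and at most the number of its meet-irreducible elements. The lattice is \defn{extremal} if all three numbers agree. Semidistributive extremal lattices are trim~\cite[Theorem~1.4]{thomas.williams}, and intervals of trim lattices are trim, hence extremal~\cite{thomas}. We only need the following consequence.

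\begin{theorem}\label{thm:trim}
Every interval of a semidistributive extremal lattice is extremal.
\end{theorem}

\subsection{The Weak Order}

Fix a permutation $\pi$ of a finite set. A pair of letters is \defn{reversed} in another permutation if its order there differs from its order in $\pi$. The \defn{weak order} $\Weak(\pi)$ compares permutations by inclusion of their sets of reversed pairs, and $\Weak(N)\defs\Weak(12\cdots N)$. We use the following standard facts, for which \cite[Section~3]{santocanale} provides background.
\begin{itemize}
\item[(W1)] The lower covers of a permutation arise by exchanging two adjacent letters that form a reversed pair.
\item[(W2)] $\Weak(\pi)$ is a lattice. With pairs oriented as in $\pi$, the reversed pairs of a join form the transitive closure of the union of the two sets of reversed pairs. The same holds for meets and non-reversed pairs.
\item[(W3)] The interval $[\pi,\pi']$ of $\Weak(\pi)$ and the interval $[\pi',\pi]$ of $\Weak(\pi')$ have the same elements and opposite orders.
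\item[(W4)] Concatenation embeds $\Weak(N)\times\Weak(N')$ into $\Weak(N+N')$.
\end{itemize}

\begin{theorem}[\cite{caspard}]\label{thm:caspard}
The lattice $\Weak(N)$ is constructable by interval doublings.
\end{theorem}

Following \cite{huang}, we realize $\Tam(N)$ as the componentwise order on the integer tuples $(s_1,\ldots,s_N)$ with $0\leq s_q<q$ and $s_{q-i}\leq s_q-i$ for $1\leq i\leq s_q$. For $\pi\in\Weak(N)$, let $s_q(\pi)$ be the largest $k\in\{0,\ldots,q-1\}$ such that $q$ precedes each of $q-1,\ldots,q-k$ in $\pi$.

\begin{theorem}[{\cite[Section~9]{bjorner}, \cite{reading}}]\label{thm:retract}
The map $\pi\mapsto\bigl(s_1(\pi),\ldots,s_N(\pi)\bigr)$ is a lattice homomorphism from $\Weak(N)$ onto $\Tam(N)$. Moreover, $\Tam(N)$ embeds into $\Weak(N)$.
\end{theorem}

\subsection{Shuffle Words}

Let $\Dcal=(\sigma,\tau,X,Y)$ be a scheme. Note that $\prec$ and $\lhd$ are both transitive. In set-theoretic expressions a word stands for its \defn{support}, the set of its letters. We write $\ubf_S$ for the subword of $\ubf$ on the letters in $S$. For a shuffle word $\ubf$, set
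\begin{align*}
\invset(\ubf)&\defs\bigl\{(a,b)\mid a<b\text{ and }b\text{ precedes }a\text{ in }\ubf\bigr\},\\
\Mut(\ubf)&\defs(X\setminus\ubf)\cup(Y\cap\ubf).
\end{align*}
Every \defn{inversion} $(a,b)\in\invset(\ubf)$ satisfies $a\lhd b$.

Schemes have two symmetries. The \defn{dual} scheme $(\tau,\sigma,Y,X)$ has the same shuffle words and the opposite bubble order; it keeps $\prec$ and reverses $\lhd$. The \defn{mirror} scheme is obtained by reading $\sigma$ and $\tau$ backwards. It reverses both $\prec$ and $\lhd$, and reading shuffle words backwards is an isomorphism between the two bubble orders. Both symmetries preserve (T1) and exchange (T2) with (T3).

\section{The Order Relation of $\Bub(\Dcal)$}\label{sec:order}

We begin by extending the description of the bubble order in \cite[Lemma~3.1]{bubbleI} to all schemes.

\begin{lemma}\label{lem:order}
Two shuffle words satisfy $\ubf\bubleq\vbf$ if and only if $\Mut(\ubf)\subseteq\Mut(\vbf)$ and $\invset(\ubf_{\vbf})\subseteq\invset(\vbf_{\ubf})$.
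\end{lemma}
\begin{proof}
The condition holds for a single move. It is transitive, because $\Mut(\ubf)\subseteq\Mut(\vbf)\subseteq\Mut(\wbf)$ implies that every common letter of $\ubf$ and $\wbf$ occurs in $\vbf$. Hence it is necessary.

If it holds, then deletions lead from $\ubf$ to $\ubf_{\vbf}$, transpositions lead from $\ubf_{\vbf}$ to $\vbf_{\ubf}$ by (W1), and insertions lead from $\vbf_{\ubf}$ to $\vbf$.
\end{proof}

Thus $\Bub(\Dcal)$ is indeed a poset, with least element $\hat0=\sigma_{X\cup Z}$ and greatest element $\hat1=\tau_{Y\cup Z}$. For $Z\subseteq S\subseteq A$, the shuffle words with support $S$ form an interval, which is the interval $[\sigma_S,\tau_S]$ of $\Weak(\sigma_S)$.

\begin{proposition}\label{prop:necessary}
If $\Bub(\Dcal)$ is a lattice, then $\Dcal$ is tame.
\end{proposition}
\begin{proof}
A convex subset $T$ of a finite poset is consecutive in some linear extension: first list the elements outside $T$ that lie below a member of $T$, then $T$, then the rest.

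Suppose that $a\lhd c\lhd b$ violates (T1). By duality we may assume $c\in X$. The three letters form an antichain of $(A,\prec)$, so there is a shuffle word $\gbf\,acb\,\hbf$. The words $\gbf\,cab\,\hbf$ and $\gbf\,abc\,\hbf$ have the upper bounds $\gbf\,bca\,\hbf$ and $\gbf\,ab\,\hbf$. Their join lies below the first bound, so it contains $a,b,c$. It therefore has the inversions $(a,c)$ and $(c,b)$, and hence $(a,b)$. But then it is not below the second bound.

Suppose that $x,y,c$ violate (T2). Then $\{x,y,c\}$ is convex in $\bigl(Z\cup\{x,y,c\},\prec\bigr)$, so there is a shuffle word $\gbf\,xyc\,\hbf$. This word and $\gbf\,cx\,\hbf$ have the upper bounds $\gbf\,cxy\,\hbf$ and $\gbf\,yc\,\hbf$. Their join lies below the first bound, so it contains $x,y,c$. It has the inversion $(x,c)$, and hence also $(y,c)$, since $x\prec y$. Again it is not below the second bound. Condition (T3) follows by mirror symmetry.
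\end{proof}

\section{Lattice Properties of $\Bub(\Dcal)$}\label{sec:lattice}

In this section $\Dcal$ is tame. We adjoin two permanent letters $\alpha$ and $\omega$ as the first and the last letter of both $\sigma$ and $\tau$. This affects neither the poset nor tameness.

By (T1), we can split the mutable letters into a set $E$ of \defn{eastern} letters and a set $W$ of \defn{western} letters such that
\begin{equation}\label{eq:sides}
a\lhd b\quad\text{implies}\quad
\begin{cases}
a\in Z\cup(X\cap E)\cup(Y\cap W),\\
b\in Z\cup(X\cap W)\cup(Y\cap E).
\end{cases}
\end{equation}
We fix such a splitting. It also serves for the dual scheme, and it serves for the mirror scheme once $E$ and $W$ are exchanged.

\subsection{Minimal Upper Bounds in $\Bub(\Dcal)$}

The first lemma determines the support of a minimal upper bound. The idea of reinserting a letter as far right as possible comes from the proof of \cite[Theorem~4.1]{bubbleI}.

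\begin{lemma}\label{lem:support}
If $\wbf$ is a minimal upper bound of $\ubf$ and $\vbf$, then $\Mut(\wbf)=\Mut(\ubf)\cup\Mut(\vbf)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:order} gives the inclusion $\supseteq$. If some $y\in Y\cap\wbf$ occurred in neither $\ubf$ nor $\vbf$, then removing it from $\wbf$ would give a smaller upper bound.

Suppose that $x\in X\setminus\wbf$ occurs in both $\ubf$ and $\vbf$. By mirror symmetry we may assume $x\in E$, so no letter $d$ satisfies $d\lhd x$. Let $c$ be the first letter of $\wbf$ with $x\prec c$; it exists since $x\prec\omega$. Inserting $x$ immediately before $c$ gives a shuffle word $\wbf'\bubless\wbf$. We show that $\ubf\bubleq\wbf'$. The same argument applies to $\vbf$, which contradicts minimality.

By Lemma~\ref{lem:order}, we only have to consider inversions $(x,d)$ of $\ubf$ with $d\in\wbf$. Assume that such a $d$ follows $x$ in $\wbf'$. As $x\lhd d$, we have $d\neq c$, so $c$ precedes $d$ in $\wbf$. If $d<c$, then $x\lhd d\lhd c$, contrary to $x\prec c$. If $c\prec d$, then $x\prec d$, contrary to $x\lhd d$. Hence $c\lhd d$. If $c\in Y$, then (T2) gives a permanent letter $z$ with $x\prec z\prec c$, against the choice of $c$. So $c\notin Y$, and therefore $c\in\ubf$. Now $d,x,c$ occur in this order in $\ubf$. Thus $(c,d)$ is an inversion of $\ubf_{\wbf}$ but not of $\wbf$, a contradiction.
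\end{proof}

The second lemma locates the cause of a new inversion.

\begin{lemma}\label{lem:witness}
Let $\wbf$ be a minimal upper bound of $\ubf$ and $\vbf$, and let $(p,q)$ be an inversion of $\wbf$ but of neither $\ubf$ nor $\vbf$. Then some letter $c$ strictly between $q$ and $p$ in $\wbf$ satisfies one of the following:
\begin{enumerate}
\item[\rm(a)] $p\lhd c\lhd q$;
\item[\rm(b)] $c>q$, and $q$ is missing from $\ubf$ or from $\vbf$;
\item[\rm(c)] $c<p$, and $p$ is missing from $\ubf$ or from $\vbf$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Since (a) fails, every letter of the factor $q\cdots p$ of $\wbf$ is either $\geq q$ or $\leq p$. So this factor contains adjacent letters $cd$ with $c\geq q$ and $d\leq p$. Exchanging them gives a smaller shuffle word, which is not an upper bound. By Lemma~\ref{lem:order}, $(d,c)$ is an inversion of one of our two words, say of $\ubf$.

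If $c\neq q$, then $q\in\ubf$ because (b) fails. As $q<c$ and $q$ precedes $c$ in $\wbf$, the letter $q$ also precedes $c$ in $\ubf$. Likewise, if $d\neq p$, then $p\in\ubf$ and $d$ precedes $p$ in $\ubf$. In every case $q$ precedes $p$ in $\ubf$, a contradiction.
\end{proof}

\subsection{Embedding $\Bub(\Dcal)$ into the Weak Order}

A set $S$ with $Z\subseteq S\subseteq A$ is \defn{admissible} if:
\begin{itemize}
\item[(A1)] with respect to $\prec$, it meets each of $X\cap E$ and $Y\cap E$ in an upper set, and each of $X\cap W$ and $Y\cap W$ in a lower set;
\item[(A2)] there are no $p\in S\cap E$ and $q\in S\cap W$ with $p\prec q$.
\end{itemize}
The dual scheme has the same admissible sets.

\begin{lemma}\label{lem:enough}
Any two letters $a,b$ with $a=b$ or $a\lhd b$ lie in a common admissible set.
\end{lemma}
\begin{proof}
For a mutable letter $c$, let $K$ be the one of the four sets in (A1) that contains it. Put $S(c)=\{d\in K\mid c\preceq d\}$ if $c\in E$, and $S(c)=\{d\in K\mid d\preceq c\}$ if $c\in W$. For $c\in Z$ put $S(c)=\emptyset$. Then $Z\cup S(a)\cup S(b)$ satisfies (A1). A violation of (A2) would give $a\preceq p\prec q\preceq b$ or $b\preceq p\prec q\preceq a$, and both are impossible.
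\end{proof}

Fix a permutation $\rho$ of $A$ in which $b$ precedes $a$ whenever $a\prec b$, for instance $\sigma$ read backwards. For an admissible set $S$, the \defn{parking map} sends a shuffle word $\ubf$ to the following permutation of $S$:
\begin{displaymath}
f_S(\ubf)\defs\rho_{(S\cap W)\setminus\ubf}\;\;\ubf_S\;\;\rho_{(S\cap E)\setminus\ubf}.
\end{displaymath}
We call these three factors the western, middle and eastern \defn{parts}. The middle part starts with $\alpha$ and ends with $\omega$. We regard $f_S(\ubf)$ as an element of $\Weak\bigl(f_S(\hat0)\bigr)$.

\begin{lemma}\label{lem:pairs}
Let $S$ be admissible and let $p,q\in S$.
\begin{enumerate}
\item[\rm(i)] If $p\prec q$, then $q$ precedes $p$ in $f_S(\ubf)$ if and only if $p\in E\setminus\ubf$ or $q\in W\setminus\ubf$. Either this pair is reversed in no $f_S(\ubf)$, or there is $c\in\{p,q\}$ such that it is reversed in $f_S(\ubf)$ exactly when $c\in\Mut(\ubf)$.
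\item[\rm(ii)] If $p\lhd q$, then the pair is reversed in $f_S(\ubf)$ exactly when $q$ precedes $p$ there.
\item[\rm(iii)] The map $f_S$ is order-preserving.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\prec q$, so that $q$ precedes $p$ in $\rho$. If $p$ lies in the eastern part or $q$ lies in the western part, then $q$ precedes $p$. Otherwise $p$ precedes $q$. By (A2), at most one of $p\in E$ and $q\in W$ holds. As $\Mut(\hat0)=\emptyset$, we obtain (i).

Let $p\lhd q$ and put $M=\{p,q\}\setminus\ubf$. By \eqref{eq:sides}, the order of $p$ and $q$ in $f_S(\ubf)$ is as follows.
\begin{enumerate}
\item If $M=\emptyset$, then it is their order in $\ubf$.
\item If $\emptyset\neq M\subseteq X$, then $q$ precedes $p$.
\item If $\emptyset\neq M\subseteq Y$, then $p$ precedes $q$.
\item If $M$ meets both $X$ and $Y$, then $p$ and $q$ lie in the same part and are ordered as in $\rho$.
\end{enumerate}
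The word $\hat0$ falls under (1) or (3) and has no inversions, which proves (ii).

For (iii), let $\ubf\bubleq\vbf$. By (i), a pair $p\prec q$ that is reversed in $f_S(\ubf)$ is reversed in $f_S(\vbf)$. Consider a pair $p\lhd q$ that is reversed in $f_S(\ubf)$. Then $\ubf$ falls under (1), (2) or (4). By Lemma~\ref{lem:order}, $\vbf$ falls under the same case or under (2), and the pair stays reversed.
\end{proof}

\begin{proposition}\label{prop:joins}
If $S$ is admissible and $\wbf$ is a minimal upper bound of $\ubf$ and $\vbf$, then $f_S(\wbf)=f_S(\ubf)\vee f_S(\vbf)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pairs}(iii), $f_S(\wbf)$ is an upper bound of $f_S(\ubf)$ and $f_S(\vbf)$. Let $p<q$ be adjacent and reversed in $f_S(\wbf)$. By (W1), it suffices to show that this pair is reversed in $f_S(\ubf)$ or in $f_S(\vbf)$. For $p\prec q$ this follows from Lemmas~\ref{lem:pairs}(i) and \ref{lem:support}. So let $p\lhd q$. Neither letter is $\alpha$ or $\omega$, so both lie in the same part of $f_S(\wbf)$.

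Suppose that this is the eastern or the western part. By \eqref{eq:sides}, one of the two letters is in $X$ and the other is in $Y$. By Lemma~\ref{lem:support}, the former is missing from $\ubf$, say, and the latter is missing from both $\ubf$ and $\vbf$. Hence the pair is ordered by $\rho$ in both $f_S(\wbf)$ and $f_S(\ubf)$, and we are done.

Now suppose that it is the middle part. Then $(p,q)\in\invset(\wbf)$, and no letter between $q$ and $p$ in $\wbf$ belongs to $S$. In particular, all these letters are mutable. If $(p,q)$ is an inversion of $\ubf$ or $\vbf$, then we are done. Otherwise let $c$ be as in Lemma~\ref{lem:witness}. Case (a) contradicts (T1).

In case (b) we have $q\in Y$, because $q$ occurs in $\wbf$ but not in some word below $\wbf$. Thus $q\in Y\cap E$. Since $p\lhd q$, condition (T1) excludes $q\lhd c$, so $q\prec c$. Moreover $p\lhd c$, since $(p,c)\in\invset(\wbf)$. If $c\in Y$, then $c\in Y\cap E$ by \eqref{eq:sides}, and $c\in S$ by (A1). If $c\in X$, then (T3) gives a permanent letter $z$ with $q\prec z\prec c$. Either way, a letter of $S$ lies between $q$ and $p$ in $\wbf$, a contradiction.

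In case (c) we find in the same way that $p\in Y\cap W$, $c\prec p$ and $c\lhd q$. If $c\in Y$, then $c\in S$ by \eqref{eq:sides} and (A1). If $c\in X$, then (T2) gives a permanent letter between $c$ and $p$. This is the same contradiction.
\end{proof}

\begin{theorem}\label{thm:embedding}
If $\Dcal$ is tame, then $\Bub(\Dcal)$ is a lattice, and the parking maps combine to an embedding
\begin{displaymath}
\Bub(\Dcal)\longrightarrow\prod_{S\ \mathrm{admissible}}\Weak\bigl(f_S(\hat0)\bigr).
\end{displaymath}
\end{theorem}
\begin{proof}
The permutation $f_S(\ubf)$ determines $\ubf_S$ as its factor from $\alpha$ to $\omega$. By Lemma~\ref{lem:enough}, these restrictions determine the support and the inversions of $\ubf$. So the map is injective. By Proposition~\ref{prop:joins}, all minimal upper bounds of two given words have the same image, so there is only one. Hence the finite bounded poset $\Bub(\Dcal)$ is a lattice, and the map preserves joins.

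With the same $E$, $W$ and $\rho$, the dual scheme has the same parking maps. Thus $f_S$ sends meets of $\Bub(\Dcal)$ to joins of $\Weak\bigl(f_S(\hat1)\bigr)$. The image of $f_S$ lies between $f_S(\hat0)$ and $f_S(\hat1)$, so by (W3) these joins are meets of $\Weak\bigl(f_S(\hat0)\bigr)$.
\end{proof}

\begin{corollary}\label{cor:east}
Suppose that $W=\emptyset$ and that there are $N$ letters besides $\alpha$ and $\omega$. Then $f_A$, with the letter $\alpha$ omitted, embeds $\Bub(\Dcal)$ into the weak order on $N+1$ letters.
\end{corollary}
\begin{proof}
The set $A$ is admissible, $f_A$ is injective, and every $f_A(\ubf)$ starts with $\alpha$.
\end{proof}

For later use we note that Lemma~\ref{lem:support} and its dual give
\begin{equation}\label{eq:mut}
\Mut(\ubf\vee\vbf)=\Mut(\ubf)\cup\Mut(\vbf),\qquad\Mut(\ubf\wedge\vbf)=\Mut(\ubf)\cap\Mut(\vbf).
\end{equation}

\subsection{Extremality of $\Bub(\Dcal)$}

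Put $\ell\defs\lvert X\rvert+\lvert Y\rvert+\lvert\invset(\tau)\rvert$. As in \cite[Section~4.2]{bubbleI}, we get a chain of length $\ell$ by inserting the letters of $Y$, transforming $\sigma$ into $\tau$, and deleting the letters of $X$. With Section~\ref{sec:repeated} in mind, we state the criterion for sublattices.

\begin{proposition}\label{prop:extremal}
Let $\mathbf{L}$ be a sublattice of $\Bub(\Dcal)$ that contains the interval $[\sigma,\tau]$ and a chain of length $\ell$. Then $\mathbf{L}$ is extremal if and only if there are no letters $a\lhd c\lhd b$.
\end{proposition}
\begin{proof}
The lattice $\mathbf{L}$ is semidistributive by (W4) and Theorems~\ref{thm:embedding}, \ref{thm:caspard} and \ref{thm:day}. If $a\lhd c\lhd b$, then there is a shuffle word $\gbf\,acb\,\hbf$ with support $A$. The interval from this word to $\gbf\,bca\,\hbf$ is a hexagon, which has length three and four join-irreducible elements. By Theorem~\ref{thm:trim}, $\mathbf{L}$ is not extremal.

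Suppose that there are no such letters. For a mutable letter $c$, let $V_c$ be the set of $\ubf\in\mathbf{L}$ with $c\notin\Mut(\ubf)$. For $p\lhd q$, let $V_{p,q}$ be the set of words in $\mathbf{L}$ that contain $p$ and $q$ in this order. These $\ell$ sets are order convex by Lemma~\ref{lem:order}. They are also closed under joins. For $V_c$ this follows from \eqref{eq:mut}. The join of two words in $V_{p,q}$ contains $p$ and $q$ by \eqref{eq:mut}, and it does not have the inversion $(p,q)$, because no case of Lemma~\ref{lem:witness} can occur.

Let $\ubf$ be meet-irreducible in $\mathbf{L}$, with unique upper cover $\ubf^*$. Either $\Mut(\ubf)\subsetneq\Mut(\ubf^*)$, or the two words have equal support and $\ubf^*$ has an additional inversion. So one of our sets $V$ contains $\ubf$ but not $\ubf^*$. Every word of $\mathbf{L}$ strictly above $\ubf$ is weakly above $\ubf^*$, so by convexity $\ubf$ is maximal in $V$. Hence it is the greatest element of $V$. It follows that $\mathbf{L}$ has at most $\ell$ meet-irreducible elements. By duality it has at most $\ell$ join-irreducible elements. Since its length is at least $\ell$, it is extremal.
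\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:embedding} and (W4) give (i)$\Rightarrow$(ii). Theorems~\ref{thm:caspard} and \ref{thm:day} give (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). The implication (iv)$\Rightarrow$(v) is trivial, and (v)$\Rightarrow$(i) is Proposition~\ref{prop:necessary}. The last assertion is Proposition~\ref{prop:extremal} for $\mathbf{L}=\Bub(\Dcal)$.
\end{proof}

\subsection{Relation to Tamari Lattices}

For $\Bub(m,n)$ we may take $W=\emptyset$. Corollary~\ref{cor:east} then gives an embedding $f$ with
\begin{displaymath}
f(\hat0)=x_1\cdots x_m\,\omega\,y_n\cdots y_1.
\end{displaymath}
We number these letters $1,\ldots,m+n+1$ from left to right. Table~\ref{tab:21} shows $f$ and the entries $(s_2,s_3,s_4)$ of the associated tuples for $\Bub(2,1)$.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c||r|c|c}
$x_1x_2$&$1234$&$(0,0,0)$&$y_1x_1$&$4132$&$(0,1,3)$\\
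$x_1x_2y_1$&$1243$&$(0,0,1)$&$x_2$&$2341$&$(1,0,0)$\\
$x_1y_1x_2$&$1423$&$(0,0,2)$&$x_2y_1$&$2431$&$(1,0,1)$\\
$y_1x_1x_2$&$4123$&$(0,0,3)$&$y_1x_2$&$4231$&$(1,0,3)$\\
$x_1$&$1342$&$(0,1,0)$&$\epsilon$&$3421$&$(1,2,0)$\\
$x_1y_1$&$1432$&$(0,1,2)$&$y_1$&$4321$&$(1,2,3)$
\end{tabular}
\medskip
\caption{$\Bub(2,1)$ inside $\Weak(4)$ and $\Tam(4)$. The empty word is written $\epsilon$.}
\label{tab:21}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:tamari}]
Composing $f$ with the map of Theorem~\ref{thm:retract} gives a lattice homomorphism $\Bub(m,n)\to\Tam(m+n+1)$. We show that a word $\ubf$ can be recovered from its image.

The entry $s_q$ is positive exactly when $q$ precedes $q-1$ in $f(\ubf)$. Read $x_{m+1}$ and $y_{n+1}$ as $\omega$. By Lemma~\ref{lem:pairs}(i), we have $x_i\notin\ubf$ if and only if $x_{i+1}$ precedes $x_i$, and $y_j\in\ubf$ if and only if $y_j$ precedes $y_{j+1}$. So the image determines the support of $\ubf$. A letter $y_j\in\ubf$ precedes $y_{j+1},\ldots,y_n,\omega$ and all of $X\setminus\ubf$ in $f(\ubf)$. Its entry therefore tells us the largest $i$ such that $x_i$ precedes $y_j$ in $\ubf$, or that there is none. This determines $\ubf$.

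Appending a zero embeds $\Tam(N)$ into $\Tam(N+1)$, and $\Tam(N)$ embeds into $\Weak(N)$. It remains to show that an embedding of $\Bub(m,n)$ into $\Weak(N)$ forces $N\geq m+n+1$. We may assume $m+n>0$. For every mutable letter $c$ choose a word $\ubf^{(c)}$ with $\Mut(\ubf^{(c)})=\{c\}$. By \eqref{eq:mut}, no proper subfamily of these $m+n$ words has the same join as the whole family. The image $\pi$ of this join has at least one and at most $N-1$ lower covers in $\Weak(N)$. For each of them, pick a word $\ubf^{(c)}$ whose image is not below it. The images of the chosen words already have join $\pi$. Hence $m+n\leq N-1$.
\end{proof}

\begin{remark}
Since $s_1=0$, we obtain an explicit realization of $\Bub(m,n)$ by integer tuples of length $m+n$, as asked for in \cite[Section~4.4]{bubbleI}. That some order embedding into $\mathbb{Z}^{m+n}$ exists was already shown in \cite{segovia}.
\end{remark}

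\section{Shuffles of Several Words}\label{sec:several}

\subsection{Words with Repeated Letters}\label{sec:repeated}

Let $\zbf_1,\ldots,\zbf_k$ be nonempty words over pairwise disjoint alphabets, where letters may repeat within a word. Each word is declared \defn{deletable}, \defn{insertable} or \defn{permanent}, and in the first two cases it is \defn{mutable}. Consider all words obtained by shuffling one subword of each $\zbf_i$, called the $i$-th \defn{component}, where permanent words are used in full. Let $\Bub(\zbf_1,\ldots,\zbf_k)$ be the order on these words generated by deleting a letter of a deletable word, inserting a letter of an insertable word, and replacing a factor $ab$ by $ba$ when $a\in\zbf_i$, $b\in\zbf_j$ and $i<j$. Along a chain, each component changes monotonically in the subword order.

\begin{theorem}\label{thm:words}
The poset $\Bub(\zbf_1,\ldots,\zbf_k)$ is a lattice if and only if $\zbf_2,\ldots,\zbf_{k-1}$ are permanent and, in every mutable word, the occurrences of each letter are consecutive. In that case it embeds into the weak order of a symmetric group, and it is extremal if and only if $k\leq2$.
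\end{theorem}
\begin{proof}
Reversing the list of words and exchanging ``deletable'' with ``insertable'' dualizes the poset.

Suppose that a mutable word $\zbf_i$ has a subword $aba$ with $a\neq b$. We may assume that $\zbf_i$ is insertable. In the concatenation $\zbf_1\cdots\zbf_k$, replace $\zbf_i$ in turn by $a$, $b$, $ab$ and $ba$. The last two words are upper bounds of the first two. The $i$-th component of a join would contain $a$ and $b$ and be a subword of both $ab$ and $ba$, which is impossible.

Suppose that $\zbf_i$ is mutable, say deletable, with $1<i<k$. Consider the words whose $i$-th component is a fixed letter $c$ or empty, and whose other components are full. They form a convex subposet. Numbering equal letters from left to right identifies it with the bubble order of a scheme in which $c$ violates (T1). The proof of Proposition~\ref{prop:necessary} gives two words and two upper bounds in this subposet, with no upper bound lying below both of the latter. By convexity, the two words have no join in the whole poset.

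Now assume that both conditions hold. Make all letters distinct by numbering the copies of each letter from left to right. Let $\Dcal$ be the scheme with $\sigma=\zbf_1\cdots\zbf_k$ and $\tau=\zbf_k\cdots\zbf_1$, in which $X$ and $Y$ come from the deletable and the insertable words. Condition (T1) holds by assumption. Conditions (T2) and (T3) are vacuous, since $\prec$ only relates letters of the same word.

Call a shuffle word of $\Dcal$ \defn{normal} if the copies it contains of each letter form an initial segment, in the case of a deletable $\zbf_1$ or an insertable $\zbf_k$, and a final segment in the remaining cases. Every $\ubf\in\Bub(\zbf_1,\ldots,\zbf_k)$ has a unique normal numbering $\tilde\ubf$. By \eqref{eq:mut}, the normal words form a sublattice $\mathbf{L}$ of $\Bub(\Dcal)$.

We claim that $\ubf\mapsto\tilde\ubf$ is an isomorphism onto $\mathbf{L}$. Its inverse preserves order, because forgetting the numbers sends moves to moves. A transposition of $\ubf$ induces one of $\tilde\ubf$. If $\vbf$ arises from $\ubf$ by deleting a letter of $\zbf_1$, then $\tilde\vbf$ lacks the last copy of that letter in $\tilde\ubf$, and the other copies have moved weakly to the right relative to the letters of $\zbf_2,\ldots,\zbf_k$. So $\tilde\ubf\bubleq\tilde\vbf$ by Lemma~\ref{lem:order}. The other three kinds of indel follow by duality and mirror symmetry, which proves the claim.

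Finally, $\mathbf{L}$ contains $[\sigma,\tau]$. It also contains a chain of length $\ell$, since the copies of a letter can be inserted or deleted one at a time while preserving normality. Theorem~\ref{thm:main} and Proposition~\ref{prop:extremal} complete the proof.
\end{proof}

\subsection{Right Indels}

In $\Bub(m,n)$, an indel is a covering pair only if the affected letter ends the word or is immediately followed by a letter of the same word~\cite[Lemma~3.5]{bubbleI}. Restricting the inner words to such \defn{right indels} removes the obstruction found above.

Let $\xbf,\zbf_1,\ldots,\zbf_k,\ybf$ be repetition-free words over disjoint alphabets, with $N$ letters in total. The word $\xbf$ is deletable, $\ybf$ is insertable, and both may be empty. Each \defn{inner} word $\zbf_i$ is nonempty and is either deletable or insertable. Let $\mathbf{R}$ be the set of shuffles of subwords of these words that contain the last letter of every $\zbf_i$. We order $\mathbf{R}$ by the moves of Section~\ref{sec:repeated}, except that a letter of $\zbf_i$ may only be deleted or inserted immediately before another letter of $\zbf_i$. For $k=0$ this is $\Bub(m,n)$.

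\begin{theorem}\label{thm:right}
For every $k\geq0$, the poset $\mathbf{R}$ is a lattice that embeds into $\Weak(N+1)$. In particular, it is semidistributive and constructable by interval doublings.
\end{theorem}

We prepare the proof with an observation on the weak order.

\begin{lemma}\label{lem:adjacent}
Let $a$ and $b$ be adjacent in $\pi$, in either order. The permutations in which $a$ precedes $b$ or $ba$ is a factor form a sublattice of $\Weak(\pi)$.
\end{lemma}
\begin{proof}
Reading permutations backwards is an anti-automorphism, so we may assume that $\pi$ is the identity, $a=i$ and $b=i+1$. The condition then consists of two families of implications: for $c<i$, if $(c,i+1)$ is reversed then so is $(c,i)$; and for $c>i+1$, if $(i,c)$ is reversed then so is $(i+1,c)$.

By (W2), a pair is reversed in a join exactly when it is connected by an increasing sequence in which each step is reversed in one of the two permutations. Such a sequence from $c<i$ to $i+1$ either passes through $i$, or its last term can be replaced by $i$. Such a sequence from $i$ to $c>i+1$ either passes through $i+1$, or its first term can be replaced by $i+1$. So the implications pass to joins. For meets we use their contrapositives: in a sequence of non-reversed steps, a last term $i$ can be replaced by $i+1$, and a first term $i+1$ can be replaced by $i$.
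\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
Let $\zbf$ be the concatenation of $\zbf_1,\ldots,\zbf_k$, with each insertable word written backwards. Let $\Dcal$ be the scheme with $\sigma=\xbf\zbf\ybf$ and $\tau=\ybf\zbf^{\mathrm{rev}}\xbf$, where $X$ and $Y$ are the supports of $\xbf$ and $\ybf$. It is tame, and we may take $W=\emptyset$. Let $\mathbf{L}$ be the set of its shuffle words in which, for every factor $ab$ of an inner word, $a$ precedes $b$ or $ba$ is a factor. Such letters $a,b$ are adjacent in $f_A(\hat0)$, and every shuffle word is a factor of its image under $f_A$. By Corollary~\ref{cor:east} and Lemma~\ref{lem:adjacent}, $\mathbf{L}$ is a sublattice of $\Bub(\Dcal)$ and embeds into $\Weak(N+1)$. We prove that $\mathbf{R}\cong\mathbf{L}$.

Given $\ubf\in\mathbf{R}$, cut each inner word after every letter that occurs in $\ubf$. Replace each inner letter of $\ubf$ by the piece that ends with it, written backwards, and call the result $\bar\ubf$. These reversed pieces and the single letters from $X\cup Y$ are the \defn{blocks} of $\bar\ubf$. The map $\ubf\mapsto\bar\ubf$ is a bijection onto $\mathbf{L}$: a factor $ab$ of an inner word is cut exactly when $a$ precedes $b$ in $\bar\ubf$.

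An indel of a letter in $X\cup Y$ induces an indel of $\bar\ubf$. Every other move replaces a factor $CD$ of $\bar\ubf$ by $DC$, where all letters of $C$ precede all letters of $D$ in $\sigma$. Indeed, a transposition exchanges two blocks, a right deletion merges two blocks, and a right insertion splits one. So the bijection preserves order.

Conversely, let $\bar\ubf\bubleq\bar\vbf$. After removing from $\ubf$ and $\vbf$ the letters of $X\cup Y$ that they do not share, we may assume that $\bar\ubf$ and $\bar\vbf$ have equal support. If they differ, then by (W1) $\bar\vbf$ has a factor $dc$ with $c<d$ such that $c$ precedes $d$ in $\bar\ubf$. We extend $dc$ to a factor $DC$ of $\bar\vbf$ as follows.
\begin{enumerate}
\item If $d$ and $c$ come from different words, then $D$ and $C$ are their blocks.
\item If they lie in one block, then $DC$ is this block, split between $d$ and $c$. As $c<d$, the block belongs to a deletable word.
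\item If they lie in different blocks of one word, then $D$ and $C$ are these blocks. As $c<d$, this is an insertable inner word.
\end{enumerate}
Replacing $DC$ by $CD$ gives a word $\bar\wbf$ such that $\vbf$ arises from $\wbf$ by a transposition, a right deletion or a right insertion, respectively.

We claim that all letters of $C$ precede all letters of $D$ in $\bar\ubf$. In cases (1) and (2), $c$ and $d$ lie in different blocks of $\bar\ubf$. With respect to the order of the original words, $c$ is the last letter of $C$ and $d$ is the first letter of $D$. So in $\bar\ubf$ every letter of $C$ lies in or before the block of $c$, and every letter of $D$ lies in or after the block of $d$. In case (3), $d$ precedes $c$ in their inner word, so $c$ and $d$ must lie in one block of $\bar\ubf$. This block contains the factor $CD$. The claim follows.

Hence $\bar\ubf\bubleq\bar\wbf\bubless\bar\vbf$. By induction on the number of inversions of $\bar\vbf$, a sequence of moves leads from $\ubf$ to $\vbf$.
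\end{proof}

\begin{remark}
The requirement that the inner words keep their last letters cannot simply be dropped. Take three deletable one-letter words $a,b,c$, with $\xbf$ and $\ybf$ empty, and allow deletions at the end of a word. Then the coatom $a$ lies above neither $bac$ nor $cab$, and the only common lower bound of these two words is $abc$. This is impossible in a semidistributive lattice.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bennett} M.~K.~Bennett and G.~Birkhoff, \emph{Two families of Newman lattices}, Algebra Universalis \textbf{32} (1994), 115--144.

\bibitem{bjorner} A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{caspard} N.~Caspard, \emph{The lattice of permutations is bounded}, Internat. J. Algebra Comput. \textbf{10} (2000), 481--489.

\bibitem{day} A.~Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. \textbf{31} (1979), 69--78.

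\bibitem{freese} R.~Freese, J.~Je\v{z}ek and J.~B.~Nation, \emph{Free lattices}, Mathematical Surveys and Monographs, vol.~42, American Mathematical Society, 1995.

\bibitem{greene} C.~Greene, \emph{Posets of shuffles}, J. Combin. Theory Ser. A \textbf{47} (1988), 191--206.

\bibitem{hersh} P.~Hersh, \emph{Two generalizations of posets of shuffles}, J. Combin. Theory Ser. A \textbf{97} (2002), 1--26.

\bibitem{huang} S.~Huang and D.~Tamari, \emph{Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law}, J. Combin. Theory Ser. A \textbf{13} (1972), 7--13.

\bibitem{bubbleI} T.~McConville and H.~M\"uhle, \emph{Bubble lattices I: Structure} (2022), arXiv:2202.02874.

\bibitem{bubbleII} T.~McConville and H.~M\"uhle, \emph{Bubble lattices II: Combinatorics} (2022), arXiv:2208.13683.

\bibitem{reading} N.~Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

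\bibitem{santocanale} L.~Santocanale and F.~Wehrung, \emph{Sublattices of associahedra and permutohedra}, Adv. in Appl. Math. \textbf{51} (2013), 419--445.

\bibitem{segovia} A.~Segovia, \emph{Extremality in semidistributive lattices} (2025), arXiv:2511.18540.

\bibitem{thomas} H.~Thomas, \emph{An analogue of distributivity for ungraded lattices}, Order \textbf{23} (2006), 249--269.

\bibitem{thomas.williams} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1149--1178.

\end{thebibliography}

\end{document}
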